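\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Synchronization and splitting for large exponents]{Synchronization, splitting and exact multiplicity for weakly coupled Schr\"odinger systems with large exponents in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of the Dirichlet problem for
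\[
-\Delta u_k=\mu_ku_k^p+\beta u_k^{\frac{p-1}2}u_{3-k}^{\frac{p+1}2},\qquad k=1,2,
\]
in a smooth bounded planar domain, where $\mu_1,\mu_2,\beta>0$ and $p\to\infty$. Chen and Zhao described their concentration under an energy bound. They left open the uniqueness in convex domains and the occurrence of each of the local masses $(8\pi,8\pi)$, $(8\pi,0)$, $(0,8\pi)$. We settle both questions for large $p$. We show that the energy bound is automatic exactly in simply connected domains, that bubble towers do not occur, and that the type of concentration decides whether $u_1/u_2$ is constant. If the Robin function is a Morse function with $n$ critical points, $s$ of them saddles, then there are exactly $n^2+2s$ positive solutions at the lowest energy level. In $2s$ of them, the components form two separate bubbles near one saddle, at distance $e^{-(a_0+o(1))p/4}$, where $a_0e^{a_0}=1$.
\end{abstract}

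\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=\mu_1u_1^p+\beta u_1^{\frac{p-1}2}u_2^{\frac{p+1}2}&\text{in }\Omega,\\
-\Delta u_2=\mu_2u_2^p+\beta u_2^{\frac{p-1}2}u_1^{\frac{p+1}2}&\text{in }\Omega,\\
u_1,u_2>0\ \text{ in }\Omega,\qquad u_1=u_2=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a smooth bounded domain, $\mu_1,\mu_2,\beta>0$ are fixed and $p$ is large. A solution is called \emph{synchronized} if $u_1/u_2$ is constant. Both components are then multiples of a solution of the Lane--Emden problem
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Whether positive solutions must be synchronized is a basic question for such systems. For the cubic system we refer to \cite{CLWY} for synchronization in the whole space, and to \cite{BHW} for domains where it fails.

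The behavior of the solutions of \eqref{LE} as $p\to\infty$ was determined in \cite{RW,AG,DIP,DGIP18,KS,T}, and solutions with several peaks were constructed in \cite{EMP}. Uniqueness in convex domains was proved for large $p$ in \cite{DGIP,GILY}, and very recently for all $p>1$ in \cite{BCDT,CLPZZ}.

Write the Dirichlet Green function of $\Omega$ as $G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}-H(x,y)$, and let $R(x)=H(x,x)$ be the Robin function. Chen and Zhao \cite{CZ} studied the solutions of \eqref{sys} satisfying
\begin{equation}\label{energy}
E_p(u_1,u_2):=p\int_\Omega|\nabla u_1|^2+|\nabla u_2|^2\,dx\le C,
\end{equation}
and proved that this bound always holds in star-shaped domains. Their main theorem can be stated as follows. Here and below, $p\to\infty$ along a sequence, and the dependence on $p$ is not displayed.

\begin{Theorem}[{\cite[Theorem 1.2]{CZ}}]\label{thA}
Let $(u_1,u_2)$ be solutions of \eqref{sys} satisfying \eqref{energy}. Up to a subsequence, there are nonempty finite sets $\s_1,\s_2\subset\Omega$ such that:
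\begin{itemize}
\item[(1)] $\max_{B_r(x)}u_k\to\sqrt e$ for $x\in\s_k$ and small $r>0$;
\item[(2)] $pu_k\to8\pi\sqrt e\sum_{x\in\s_k}G(\cdot,x)$ in $C^2_{loc}(\overline\Omega\setminus\s_k)$;
\item[(3)] $X_1+X_2=0$ on $\s:=\s_1\cup\s_2$, where $X_k:=0$ on $\s\setminus\s_k$ and
\[
X_k(x):=\nabla R(x)-2\sum_{y\in\s_k\setminus\{x\}}\nabla_xG(x,y)\quad\text{for }x\in\s_k;
\]
\item[(4)] $E_p(u_1,u_2)\to8\pi e(\#\s_1+\#\s_2)$.
\end{itemize}
\end{Theorem}

In the terminology of \cite{CZ}, the points of $\s_1\cap\s_2$, $\s_1\setminus\s_2$ and $\s_2\setminus\s_1$ have local masses $(8\pi,8\pi)$, $(8\pi,0)$ and $(0,8\pi)$. Chen and Zhao conjectured that all three occur, and proposed Theorem~\ref{thA} as a step towards uniqueness in convex domains. Their analysis also leaves room for points of $\s_1\cap\s_2$ where the blow-up at the highest peak sees only one component. The position, scale and profile of the other component are not determined there.

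We answer these questions. The first result identifies the domains in which \eqref{energy} is automatic.

\begin{theorem}\label{th1}
There is a constant $C$ such that \eqref{energy} holds for all $p\ge2$ and all solutions of \eqref{sys} if and only if $\Omega$ is simply connected.
\end{theorem}

To refine Theorem~\ref{thA}, we rescale each component at its own maximum. For $x_0\in\s_k$, let $y_k$ be a maximum point of $u_k$ in $\overline{B_r(x_0)}$, and put
\[
M_k=u_k(y_k),\qquad\e_k^{-2}=p\mu_kM_k^{p-1},\qquad v_k(z)=p\Big(\frac{u_k(y_k+\e_kz)}{M_k}-1\Big).
\]
For $x_0\in\s_1\cap\s_2$ put $d=|y_2-y_1|$. Let
\[
b=\frac\beta{\sqrt{\mu_1\mu_2}},\qquad U(z)=-2\log\Big(1+\frac{|z|^2}8\Big),\qquad U_b(z)=U(\sqrt{1+b}\,z),
\]
and define $a_0=0.567\ldots$ and $a_1=0.703\ldots$ by $a_0=e^{-a_0}$ and $a_1=e^{-a_1/2}$.

\begin{theorem}\label{th2}
In the setting of Theorem~\ref{thA}, the following holds along a further subsequence.
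\begin{itemize}
\item[(1)] For every $x_0\in\s_k$ we have $C^{-1}\le e^{p/4}\e_k\le C$ and
\begin{equation}\label{profile}
\frac{pu_k(x)}{M_k}=4\log\frac1{e^{-p/4}+|x-y_k|}+O(1)\quad\text{uniformly in }B_r(x_0).
\end{equation}
\item[(2)] Every $x_0\in\s_1\cap\s_2$ is of one of two types.
\begin{itemize}
\item[$\bullet$] \emph{Locked:} $v_1,v_2\to U_b$ locally uniformly, $\e_1/\e_2\to1$ and $d=o(\e_1)$.
\item[$\bullet$] \emph{Split:} $v_1,v_2\to U$ locally uniformly, $(y_2-y_1)/d$ tends to a unit vector $\theta$, and $d=e^{-(a+o(1))p/4}$ with $0\le a\le a_1$.
\end{itemize}
\item[(3)] Let $x_0$ be split. If $X_1(x_0)\ne0$, then $a=a_1$ and $\theta=X_1(x_0)/|X_1(x_0)|$. If $\s=\{x_0\}$, then $D^2R(x_0)\theta=\lambda\theta$ for some $\lambda\le0$, and $a\le a_0$, with $a=a_0$ when $\lambda<0$.
\item[(4)] If $\s_1=\s_2$ and all points of $\s$ are locked, then $(u_1,u_2)$ is synchronized for all large $p$. Otherwise it is not synchronized for any large $p$.
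\end{itemize}
\end{theorem}

The sign of $\lambda$ in (3) leads to uniqueness.

\begin{theorem}\label{th3}
Let $\Omega$ be convex. There is $p_*=p_*(\Omega,\mu_1,\mu_2,\beta)$ such that \eqref{sys} has exactly one solution for every $p\ge p_*$. This solution is synchronized and nondegenerate.
\end{theorem}

By Theorem~\ref{thA}, the two lowest possible limits of $E_p$ are $16\pi e$ and $24\pi e$. Our last result lists all solutions at the first level.

\begin{theorem}\label{th4}
Suppose that $R$ has $n$ critical points, all nondegenerate, and that $s$ of them are saddles. Fix $E_*\in(16\pi e,24\pi e)$. For large $p$, \eqref{sys} has exactly $n^2+2s$ solutions with $E_p\le E_*$, and all of them are nondegenerate. They are:
\begin{itemize}
\item[(1)] for each critical point $x_0$, one synchronized solution with $\s=\{x_0\}$;
\item[(2)] for each ordered pair of distinct critical points $x_1,x_2$, one solution with $\s_1=\{x_1\}$ and $\s_2=\{x_2\}$;
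\item[(3)] for each saddle $x_0$, two solutions for which $\s=\{x_0\}$ is split, with $a=a_0$.
\end{itemize}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[(1)] The Robin function of a generic domain is a Morse function \cite{MP}. It has no local maximum, so $n-2s$ is the Euler characteristic of $\Omega$. Hence $s\ge1$ and $n\ge2$ in a generic multiply connected domain. In such a domain all three local masses occur, and $(8\pi,8\pi)$ occurs in both the locked and the split form.
\item[(2)] In contrast with \eqref{LE}, a restriction on $p$ is necessary in Theorem~\ref{th3}, and $p_*$ must depend on $\beta$. Indeed, if $\mu_1=\mu_2=1$ and $3<p<2\beta+1$, then \eqref{root} below has at least three roots, and each gives a synchronized solution. We do not know whether all solutions in a convex domain are synchronized for every $p>1$.
\item[(3)] In the Pohozaev identities of \cite{CZ} the two equations are added, so the force between the components cancels. We use one identity for each component and determine the sign of this force in Lemma~\ref{attraction}. The sign comes from the fact that $e^{U/2}$ is not integrable. It excludes bubble towers in every domain, and split points in convex domains.
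\item[(4)] Several ingredients are known. The conformal Pohozaev argument for Theorem~\ref{th1} is used in \cite{Bat}; see also \cite[Proposition 2.12]{GP} for the Lane--Emden system in simply connected domains. Multiple peaks in convex domains are excluded as in \cite{GT}. For \eqref{LE}, Morse indices were computed in \cite{DGIP,ILY}, and in \cite{ILY} they were combined with the degree to count solutions.
\end{itemize}
\end{remark}

In Section~\ref{sec2} we prove Theorem~\ref{th1} and extend Theorem~\ref{thA} to a variable coupling. Section~\ref{sec3} treats each component near its concentration points. Theorems~\ref{th2}, \ref{th3} and \ref{th4} are proved in Sections~\ref{sec4}, \ref{sec5} and \ref{sec6}.

\textbf{Notations.} We write $q=\frac{p+1}2$, $l=3-k$, $\gamma=8\pi\sqrt e$, $\e=e^{-p/4}$, $\jb z=1+|z|$, and
\[
F=\frac{\mu_1u_1^{2q}+\mu_2u_2^{2q}+2\beta u_1^qu_2^q}{p+1},\qquad f_k=\frac{\partial F}{\partial u_k}=\mu_ku_k^p+\beta u_k^{q-1}u_l^q.
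\]
The second derivatives of $F$ are $F_{11},F_{12},F_{22}$. The letters $C,c$ stand for positive constants independent of $p$, which may change from line to line. A quantity is \emph{negligible} if it is $O(e^{-Kp})$ for every $K$.

\section{Uniform energy estimate and compactness}\label{sec2}

\begin{lemma}\label{alg}
For large $p$ there are $\alpha_1,\alpha_2>0$ such that the synchronized solutions of \eqref{sys} are exactly the pairs $(\alpha_1u,\alpha_2u)$ with $u$ a solution of \eqref{LE}. Moreover, $f_k(\alpha_1,\alpha_2)=\alpha_k$ and $\mu_k\alpha_k^{p-1}\to1/(1+b)$.
\end{lemma}

\begin{proof}
If $u_1=tu_2$, then $f_1(t,1)=tf_2(t,1)$. With $t=e^\sigma$ this reads
\begin{equation}\label{root}
\mu_1e^{(q-1)\sigma}-\mu_2e^{-(q-1)\sigma}-2\beta\sinh\sigma=0.
\end{equation}
For $q\ge2$ the derivative of the left side is at least $2((q-1)\min_k\mu_k-\beta)\cosh\sigma$. So for large $p$ there is exactly one root. Using $(q-1)\sigma$ as the variable, we see that $\mu_1t^{p-1}\to\mu_2$. Now take $\alpha_2=f_2(t,1)^{-1/(p-1)}$ and $\alpha_1=t\alpha_2$.
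\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By \cite[Theorem 1.1]{CZ}, in any smooth bounded domain the solutions with $p\ge2$ satisfy $\|u_k\|_\infty\le C$. Suppose that $\Omega$ is simply connected. Let $\Phi:B_1\to\Omega$ be a conformal map, so that $\varrho=|\Phi'|^2$ is smooth and positive on $\overline{B_1}$. The functions $\tilde u_k=u_k\circ\Phi$ solve $-\Delta\tilde u_k=\varrho f_k(\tilde u)$. The Cauchy--Schwarz inequality and the Pohozaev identity give
\[
\frac1{4\pi}\sum_k\Big(\int_\Omega f_k\Big)^2\le\frac12\sum_k\int_{\partial B_1}|\nabla\tilde u_k|^2=\int_{B_1}(2\varrho+x\cdot\nabla\varrho)F(\tilde u)\le\frac Cp\sum_k\int_\Omega f_k.
\]
Hence $p\int f_k\le C$, and $E_p=p\sum_k\int u_kf_k\le C$.

If $\Omega$ is not simply connected, then for every $m\ge1$ and all large $p$ there are solutions of \eqref{LE} with $p\int|\nabla u|^2\to8\pi em$ \cite{EMP}. The corresponding synchronized solutions have $E_p\to16\pi em$, so no uniform bound exists.
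\end{proof}

We recall four known facts.
\begin{itemize}
\item[(K1)] There are $\delta,C>0$, depending only on $\Omega$, such that every solution of \eqref{sys} with $p\ge3$ and $\beta\ge0$ satisfies $u_k(x)\le C\int_\Omega u_k$ whenever $\operatorname{dist}(x,\partial\Omega)<\delta$. This comes from moving planes \cite{DLN}; see the proof of \cite[Lemma 2.1]{CZ}.
\item[(K2)] If $-\Delta\phi=g$ in a disc $D$ and $\phi=0$ on $\partial D$, then $\int_De^{2\pi|\phi|/\|g\|_1}\le C(D)$ \cite{BM}.
\item[(K3)] As $t\to\infty$, $(8\pi e+o(1))\|\phi\|_t^2\le t\|\nabla\phi\|_2^2$ for all $\phi\in H_0^1(\Omega)$ \cite{RW}.
\item[(K4)] Every solution of $-\Delta V=e^V$ in $\R^2$ with $e^V\in L^1$ has the form $U(t(z-z_0))+2\log t$ \cite{CL}. If $b>0$ and
\begin{equation}\label{limit}
-\Delta V_k=e^{V_k}+be^{(V_1+V_2)/2}\ \text{ in }\R^2,\qquad e^{V_k}\in L^1(\R^2),\qquad k=1,2,
\end{equation}
then $V_1=V_2$. This is the classification of Chen and Zhao, recalled in \cite[Theorem 3.2]{CZ}, after a shift by $\log\mu_k$. In all these cases $-\Delta V$ and $-\Delta V_k$ have integral $8\pi$.
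\end{itemize}

In Section~\ref{sec6} we deform $\beta$ to $0$, so we need Theorem~\ref{thA} with a coupling that depends on $p$. The following proof rearranges arguments from \cite[Section 4]{CZ}.

\begin{proposition}\label{compact}
Theorem~\ref{thA} remains true if $\beta$ is replaced by numbers $\beta_p\in[0,\beta]$. Moreover,
\[
pf_k\rightharpoonup\gamma\sum_{x\in\s_k}\delta_x,\qquad p\int_\Omega|\nabla u_k|^2\to8\pi e\,\#\s_k,
\]
the convergence of $pu_k$ holds also in $L^1(\Omega)$, and $f_k$ is negligible on compact subsets of $\overline\Omega\setminus\s_k$.
\end{proposition}

\begin{proof}
By \eqref{energy} and H\"older's inequality, $p\int u_k^t\le C$ for $p-1\le t\le p+1$. Thus $pf_k$, and hence $pu_k$, is bounded in $L^1$. By (K1), $pu_k$ is bounded near $\partial\Omega$.

\textbf{Step 1.} Let $M=\max_k\|u_k\|_\infty=u_j(y)$. We show that $\limsup M\le\sqrt e$.

Poincar\'e's inequality gives $M^{p-1}\ge c$. So $y$ stays away from $\partial\Omega$, and $\rho=(pM^{p-1})^{-1/2}\to0$. The functions $p(u_k(y+\rho z)/M-1)$ are nonpositive, and their Laplacians are bounded in $L^1\cap L^\infty$. By the Harnack inequality, along a subsequence each of them converges locally uniformly or tends to $-\infty$, and the $j$-th one converges. By (K4), $\frac pM\int_{B_{L\rho}(y)}f_j\to8\pi$ as $p\to\infty$ and then $L\to\infty$. Green's formula at $y$ now gives $p\ge(4-o(1))\log\frac1\rho$, which is the claim.

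\textbf{Step 2.} We construct the sets $\s_k$.

For large $p$ we have $M\le2$. Since $t\le e^{t-1}$,
\begin{equation}\label{fexp}
pf_k\le Cp(2u_k)^{q-1}\le Ce^{pu_k}.
\end{equation}
We may assume that $pf_k$ converges weakly as measures. Let $\s_k$ be the finite set of atoms of mass at least $1$ of the limit. Any other point of $\Omega$ lies in a disc $D$ with $p\int_Df_k<1$. Write $pu_k$ on $D$ as a function vanishing on $\partial D$ plus a nonnegative harmonic function. The latter is bounded in $L^1$, hence locally bounded. By (K2) and \eqref{fexp}, $pf_k$ is bounded in $L^2_{loc}(D)$. So $pu_k$ is locally bounded, and $f_k$ is locally negligible by \eqref{fexp}. The same is true of $\nabla f_k$, since $|\nabla u_1|+|\nabla u_2|\le C^p$.

Therefore $pf_k\rightharpoonup\sum_{\s_k}\gamma_k(x)\delta_x$ with $\gamma_k(x)\ge1$, and $pu_k\to\sum_{\s_k}\gamma_k(x)G(\cdot,x)$ in $L^1$ and in $C^2_{loc}(\overline\Omega\setminus\s_k)$. If $\s_k$ were empty, $f_k/u_k$ would tend to $0$ uniformly, contradicting Poincar\'e's inequality.

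\textbf{Step 3.} We compute the masses.

Fix $x_0\in\s$ and a small disc $B$ centered at $x_0$. Put $\gamma_k=\gamma_k(x_0)$, with $\gamma_k=0$ if $x_0\notin\s_k$, and $e_k=\lim p\int_Bu_kf_k$. By Step 1, $e_k\le\sqrt e\,\gamma_k$. Multiply the $k$-th equation by $p^2(x-x_0)\cdot\nabla u_k$, sum over $k$ and integrate over $B_\rho(x_0)$. Letting $p\to\infty$ and then $\rho\to0$, we get
\[
\gamma_1^2+\gamma_2^2=8\pi(e_1+e_2)\le\gamma(\gamma_1+\gamma_2).
\]
Suppose $\gamma_k>0$. Since $p\int_Bf_k\le C(p\int_Bu_k^{p-1})^{1/2}$, H\"older's inequality gives $p\int_Bu_k^{p+1}\ge c$, so $\|u_k\|_{L^{p+1}(B)}\to1$. Let $\chi$ be a cutoff equal to $1$ on $B$ and supported in a slightly larger disc. Then
\[
p\int|\nabla(\chi u_k)|^2=p\int\chi^2u_kf_k+p\int|\nabla\chi|^2u_k^2\to e_k.
\]
By (K3), $e_k\ge8\pi e$, and so $\gamma_k\ge\gamma$. As $\sum_k\gamma_k(\gamma_k-\gamma)\le0$, we conclude that $\gamma_k=\gamma$, $e_k=8\pi e$ and $\max_Bu_k\to\sqrt e$.

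Finally, the Pohozaev identity with the multipliers $p^2\partial_ju_k$ contains only integrals over $\partial B_\rho(x_0)$. In the same double limit it gives $X_1(x_0)+X_2(x_0)=0$, as in \cite[Proposition 5.2]{CZ}.
\end{proof}

\section{Analysis of each component near the concentration set}\label{sec3}

From now on $\beta$ is fixed, $(u_1,u_2)$ is as in Theorem~\ref{thA}, and we pass to subsequences freely. Take $r<1/4$ so small that the closed discs of radius $2r$ about the points of $\s$ are disjoint and lie in $\Omega$. Fix $x_0\in\s_k$ and put
\[
B=B_r(x_0),\qquad w_j=\sqrt p\,u_j^q\ \ (j=1,2),\qquad d\nu_k=\frac p{M_k}f_k\,dx\ \text{ on }B.
\]
Then $\|w_j\|_2\le C$, $m_k:=\nu_k(B)\to8\pi$ and $\e_k=e^{-p/4+o(p)}$. Also $u_k\ge c/p$ in $B$, by the minimum principle. For $x=y_k+\e_kz\in B$ we have
\begin{equation}\label{wk}
w_k(x)=\frac{M_k}{\sqrt{\mu_k}\,\e_k}\Big(1+\frac{v_k}p\Big)^q,\qquad-\Delta v_k=g_k:=\Big(1+\frac{v_k}p\Big)^p+\Big(1+\frac{v_k}p\Big)^{q-1}h_k,
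\end{equation}
where $h_k(z)=\frac{\beta\e_k}{M_k\sqrt{\mu_k}}w_l(x)$. Integrals in $z$ are taken over $(B-y_k)/\e_k$. Note that
\[
v_k\le0=v_k(0),\qquad\int g_k=m_k,\qquad\|h_k\|_2\le C.
\]
Green's formula gives
\begin{equation}\label{green}
\frac{pu_k(x)}{M_k}=\frac1{2\pi}\int_B\log\frac1{|x-y|}\,d\nu_k(y)+\psi_k(x),
\end{equation}
where
\begin{equation}\label{psi}
\psi_k\to-8\pi H(\cdot,x_0)+8\pi\sum_{y\in\s_k\setminus\{x_0\}}G(\cdot,y)\quad\text{in }C^1(\overline B).
\end{equation}
Decreasing $r$, we may assume that $|x-y_k||\nabla\psi_k|\le1/2$ in $B$ for large $p$.

\begin{lemma}\label{profiles}
Either $x_0\in\s_1\cap\s_2$ is locked, or $v_k\to U$ locally uniformly for each $k$ with $x_0\in\s_k$. If $x_0\in\s_1\cap\s_2$ is not locked and $\e_k\le\e_l$, then $\e_k=o(\e_l+d)$. In all cases
\begin{equation}\label{tight}
\lim_{L\to\infty}\limsup_{p\to\infty}\int_{|z|>L}g_k=0.
\end{equation}
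\end{lemma}

\begin{proof}
Since $g_k$ is bounded in $L^2_{loc}$, the Harnack inequality shows that $v_k$ is bounded in $W^{2,2}_{loc}$. If $h_k\to0$ in $L^1_{loc}$, then $v_k\to U$ by (K4), and \eqref{tight} follows from $m_k\to8\pi$. This covers the case $x_0\notin\s_l$, in which $w_l$ is negligible in $B$.

Let $x_0\in\s_1\cap\s_2$ and, say, $\e_1\le\e_2$. Put
\[
\hat M=(\mu_1/\mu_2)^{\frac1{p-1}}M_1\ge M_2,\qquad\hat v(z)=p\big(u_2(y_1+\e_1z)/\hat M-1\big)\le0.
\]
Then $h_1=(b+o(1))(1+\hat v/p)^q$, and $\Delta\hat v$ is bounded. By the Harnack inequality there are two cases.

\textbf{Case 1.} $\hat v$ is locally bounded. Then $(v_1,\hat v)$ converges to a solution of \eqref{limit}, which is $(U_b,U_b)$ by (K4). Since $\hat v(0)\le p(M_2/\hat M-1)\le0$, we get $\e_1/\e_2\to1$. For large $L$, the disc $B_{L\e_1}(y_1)$ carries all but an arbitrarily small part of the masses of $\nu_1$ and $\nu_2$. On the other hand $\nu_2(B_{\e_2}(y_2))\ge c$. So $(y_2-y_1)/\e_1$ is bounded, and it must tend to the maximum point $0$ of $U_b$. Thus $x_0$ is locked and \eqref{tight} holds.

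\textbf{Case 2.} $\hat v\to-\infty$ locally uniformly. Then $h_1\to0$ locally uniformly, so $v_1\to U$ and \eqref{tight} holds for $k=1$. If $\e_2+d=O(\e_1)$, the local boundedness of $v_2$ would imply that of $\hat v$. Hence $\e_1=o(\e_2+d)$, and
\[
|B_{L\e_1}(y_1)\cap B_{L'\e_2}(y_2)|=o(\e_2^2)\quad\text{for fixed }L,L'.
\]
Since $w_1^2\le Cpf_1$, the $L^2$ norm of $w_1$ on $B\setminus B_{L\e_1}(y_1)$ is small when $L$ is large. By the Cauchy--Schwarz inequality, $\int_{B_{L'\e_2}(y_2)}w_1=o(\e_2)$. This says that $h_2\to0$ in $L^1_{loc}$.
\end{proof}

The first part of the next proof follows \cite{DIP} and \cite[Lemma 4.4]{CZ}.

\begin{lemma}\label{pointwise}
We have $\int\jb z^{1/2}g_k\le C$ and $|\nabla v_k|\le C\jb z^{-1}$. Moreover,
\begin{gather}
\nabla v_k(z)=-\frac{m_k}{2\pi}\frac z{|z|^2}+\e_k\nabla\psi_k(x)+O(|z|^{-3/2})\quad\text{for }|z|\ge1,\label{grad}\\
v_k=-\frac{m_k}{2\pi}\log\jb z+O(1),\qquad\frac{m_k}{2\pi}\log\frac1{\e_k}=p+O(1).\label{log}
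\end{gather}
\end{lemma}

\begin{proof}
By \eqref{green},
\[
v_k(z)=\frac1{2\pi}\int\log\frac{|\zeta|}{|z-\zeta|}\,g_k(\zeta)\,d\zeta+O(1).
\]
By \eqref{tight}, we can choose $L$ such that $\int_{|\zeta|>L}g_k\le0.1$ for large $p$. Let $|z|\ge2L$. The logarithm is at most $\log(2L/|z|)$ for $|\zeta|\le L$, and at most $\log\jb z+\log^+\frac1{|z-\zeta|}$ for all $\zeta$. Since $g_k\le1+h_k$ and $\|h_k\|_2\le C$, we obtain $v_k\le-3.9\log\jb z+C$.

Consequently $(1+v_k/p)^{q-1}\le C\jb z^{-1.9}$ for large $p$, and \eqref{wk} gives $\sup_x\int_Bw_k(y)|x-y|^{-1}dy\le C$. The last bound holds also for $w_l$, because either $x_0\in\s_l$ or $w_l$ is negligible in $B$. With $\tilde h(z)=\e_k(w_1+w_2)(x)$ we therefore have
\begin{equation}\label{gbound}
g_k\le C\Big(1+\frac{v_k}p\Big)^{q-1}\tilde h\le C\jb z^{-1.9}\tilde h,\qquad\|\tilde h\|_2+\sup_z\int\frac{\tilde h(\zeta)}{|z-\zeta|}\,d\zeta\le C.
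\end{equation}
The moment bound follows by the Cauchy--Schwarz inequality. Next,
\[
\nabla v_k(z)=-\frac1{2\pi}\int\frac{z-\zeta}{|z-\zeta|^2}\,g_k(\zeta)\,d\zeta+\e_k\nabla\psi_k(x),
\]
which is bounded by \eqref{gbound}. For $|z|\ge1$, replace the kernel by $z/|z|^2$. On $\{|\zeta|\le|z|/2\}$ this changes the kernel by $O(|\zeta|^{1/2}|z|^{-3/2})$. On the complement, the new kernel contributes $O(|z|^{-3/2})$ by the moment bound, and the old one contributes $O(|z|^{-1.9})$ by \eqref{gbound}. This proves \eqref{grad} and the gradient bound.

Integration along rays gives the first relation in \eqref{log}. The second follows because $v_k=-p+O(1)$ for $x\in\partial B$.
\end{proof}

In particular, in $B$,
\begin{equation}\label{logw}
|\nabla\log w_k|\le\frac C{u_k\,(\e_k+|x-y_k|)}\le\frac{Cp}{\e_k+|x-y_k|}.
\end{equation}
We measure the interaction of the two components by
\[
J=\int_Bw_1w_2,\qquad A_k=\int_Bw_l\nabla w_k,\qquad T_k=\int_Bw_l\big(w_k+(x-y_k)\cdot\nabla w_k\big).
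\]
These are negligible if $x_0\notin\s_l$. If $x_0\in\s_1\cap\s_2$, integration by parts gives, up to negligible terms,
\begin{equation}\label{react}
A_2=-A_1,\qquad T_1+T_2=(y_2-y_1)\cdot A_1.
\end{equation}

\begin{lemma}\label{pohozaev}
We have
\begin{equation}\label{poh}
m_k=8\pi-\Big(\frac\beta e+o(1)\Big)T_k+O\Big(\frac1p\Big),\qquad4\beta A_k\to-\gamma^2X_k(x_0).
\end{equation}
\end{lemma}

\begin{proof}
We compute $\int_B(x-y_k)\cdot\nabla(pu_k/M_k)\,d\nu_k$ in two ways. By \eqref{green}, symmetrization of the double integral and Lemma~\ref{pointwise}, it equals $-m_k^2/(4\pi)+O(\e_k^{1/2})$. On the other hand,
\begin{equation}\label{fgrad}
pf_k\nabla u_k=\frac1q\Big(\frac{\mu_k}2\nabla w_k^2+\beta w_l\nabla w_k\Big).
\end{equation}
So, up to a negligible term, it equals $\frac p{qM_k^2}\big(\beta T_k-p\int_Bu_kf_k\big)$. By Lemma~\ref{pointwise},
\[
\frac p{M_k^2}\int_Bu_kf_k=\int\Big(1+\frac{v_k}p\Big)g_k=m_k+O\Big(\frac1p\Big).
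\]
Since $p/q=2+O(1/p)$, the first relation follows.

We treat $\int_B\nabla(pu_k/M_k)\,d\nu_k$ in the same way. Now the double integral vanishes by antisymmetry, so up to a negligible term
\begin{equation}\label{force}
\frac{p\beta}{qM_k^2}A_k=\int_B\nabla\psi_k\,d\nu_k.
\end{equation}
By \eqref{psi}, the right side tends to $-32\pi^2X_k(x_0)$.
\end{proof}

\begin{lemma}\label{attraction}
If $x_0\in\s_1\cap\s_2$ and $\e_k=o(\e_l+d)$, then $T_k\le-J/4$ for large $p$.
\end{lemma}

\begin{proof}
By \eqref{grad} and the choice of $r$, there is $L_0$ such that $z\cdot\nabla v_k\le-3$ for $|z|\ge L_0$. Hence
\[
(x-y_k)\cdot\nabla\log w_k=\frac qp\,\frac{z\cdot\nabla v_k}{1+v_k/p}
\]
is at most $-3/2$ for $|z|\ge L_0$, and is bounded for $|z|\le L_0$. Thus
\[
T_k\le-\frac12J+CJ_0,\qquad J_0:=\int_{B_{L_0\e_k}(y_k)}w_1w_2.
\]
It remains to show that $J_0=o(J)$.

Fix $L>L_0$. We claim that $w_l=(1+o(1))w_l(y_k)$ on $B_{L\e_k}(y_k)$. If $d\le e^{-p/8}$, then $u_l\ge c$ on this disc by \eqref{log}, and the claim follows from the first bound in \eqref{logw}. If $d>e^{-p/8}$, it follows from the second, since $p\e_k/d\to0$. The point $x_0$ is not locked, so $v_k\to U$. By \eqref{wk} and the claim,
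\[
\limsup_{p\to\infty}\frac{J_0}J\le\frac{\int_{B_{L_0}}e^{U/2}}{\int_{B_L}e^{U/2}}.
\]
The right side tends to $0$ as $L\to\infty$, because $e^{U/2}=(1+|z|^2/8)^{-1}$ is not integrable.
\end{proof}

We can now exclude bubble towers.

\begin{proposition}\label{notower}
For every $x_0\in\s_k$ we have $m_k=8\pi+O(1/p)$ and $C^{-1}\e\le\e_k\le C\e$, and \eqref{profile} holds.
\end{proposition}

\begin{proof}
By \eqref{log}, the first two assertions are equivalent and imply \eqref{profile}. If $x_0\notin\s_l$, they follow from \eqref{poh}. Let $x_0\in\s_1\cap\s_2$. We claim that
\begin{equation}\label{Tsum}
T_1+T_2=O(1/p).
\end{equation}
If $d\le1/p$, this follows from \eqref{react}, since $A_1$ is bounded by \eqref{poh}. If $d>1/p$, then $\min\{u_1,u_2\}\le Cp^{-1}\log p$ in $B$ by \eqref{log}. So $J$ is negligible, and by \eqref{logw} so are $T_1$ and $T_2$.

If $x_0$ is locked, then $m_1-m_2=O(1/p)$ by \eqref{log}. Together with \eqref{poh} and \eqref{Tsum}, this gives $T_k=O(1/p)$, and hence $m_k=8\pi+O(1/p)$.

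Suppose that $x_0$ is not locked and, say, $\e_1\le\e_2$. Lemmas~\ref{profiles} and \ref{attraction} give $T_1\le0$, so $T_2\ge-C/p$. By \eqref{poh}, $m_1\ge8\pi-C/p$ and $m_2\le8\pi+C/p$. Then \eqref{log} yields
\[
\frac p4-C\le\log\frac1{\e_2}\le\log\frac1{\e_1}\le\frac p4+C.\qedhere
\]
\end{proof}

We now have $v_k=-4\log\jb z+O(1)$. Using \eqref{gbound} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{sharp}
\Big(1+\frac{v_k}p\Big)^{p-1}\le C\jb z^{-4},\qquad\int_B|x-y_k|\,d\nu_k\le C\e\sqrt p.
\end{equation}
If $\s_k=\{x_0\}$, then $\psi_k=-\int_BH(\cdot,y)\,d\nu_k(y)$ up to a term negligible in $C^1(\overline B)$. The right side of \eqref{force} is then $-\frac12m_k^2\nabla R(y_k)+O(\e\sqrt p)$. Hence
\begin{equation}\label{balance}
\gamma^2\nabla R(y_k)=-(4\beta+o(1))A_k+O(\e\sqrt p)\qquad\text{if }\s_k=\{x_0\}.
\end{equation}

\section{Refined estimates around common concentration points}\label{sec4}

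\subsection{The split case}
Let $x_0\in\s_1\cap\s_2$ be not locked. By Lemma~\ref{profiles} and Proposition~\ref{notower}, $d/\e\to\infty$. So we may assume that
\[
d=e^{-(a+o(1))p/4}\ \text{ with }a\in[0,1],\qquad\frac{y_2-y_1}d\to\theta.
\]

\begin{lemma}\label{interaction}
We have $J^{2/p}\to a$ and $a\le a_1$. If $a=0$, then $A_1$ is negligible. If $a>0$ and $\kappa=2/a$, then
\begin{gather}
A_1=-\frac Jd\,(\kappa\theta+o(1)),\label{A}\\
\int_B\partial_iw_1\,\partial_jw_2=-\frac{\kappa J}{d^2}\big((\kappa+2)\theta_i\theta_j-\delta_{ij}+o(1)\big).\label{N}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We estimate $J$.

Consider the part of $B$ where $|x-y_2|\le|x-y_1|$; the other part is symmetric. Write $\e+|x-y_2|=e^{-tp/4}$, so that $0<t\le1$. By \eqref{profile}, $u_2/M_2=t+o(1)$ and $u_1/M_1\le a+o(1)$. So \eqref{wk} gives $w_1w_2\le Ce^{p/2}(at+o(1))^q$. After integration in the angle, the area element is at most $Cpe^{-tp/2}dt$. The function $te^{1-t}$ is strictly increasing on $[0,1]$. Hence, for $0<\sigma\le1$,
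\begin{equation}\label{laplace}
\int_{\{t\le\sigma\}}w_1w_2\le\big(a\sigma e^{1-\sigma}+o(1)\big)^{p/2}.
\end{equation}
Taking $\sigma=1$ gives $\limsup J^{2/p}\le a$. Integration over $B_\e(y_2)$, where $u_1/M_1\to a$ and $u_2/M_2\to1$, gives $\liminf J^{2/p}\ge a$.

Lemma~\ref{attraction} now applies to both $k=1$ and $k=2$. Since $A_1$ is bounded, \eqref{react} gives $J\le Cd$. This implies $a\le e^{-a/2}$, that is, $a\le a_1$. If $a=0$, then $J$ is negligible, and so is $A_1$ by \eqref{logw}.

\textbf{Step 2.} Let $a>0$. We describe each component near the peak of the other.

Put $\tilde v(\xi)=\frac p{M_1}(u_1(y_2+d\xi)-u_1(y_2))$ for $|\xi|\le1/2$. By \eqref{grad}, $\tilde v\to-4\log|\xi+\theta|$ in $C^1$. On $B_{d/2}(y_2)$ we have $u_1/M_1\to a<1$, so
\[
|\Delta\tilde v|\le Cd^2w_1(w_1+w_2)\le\big(ae^{1-a}+o(1)\big)^{p/2}\le e^{-cp}.
\]
Also $|\nabla\Delta\tilde v|\le C^p$. By interpolation, $\Delta\tilde v\to0$ in $C^{0,\alpha}$ for some small $\alpha>0$. By the Schauder estimates, $\tilde v$ converges in $C^2(\overline{B_{1/4}})$. The same argument applies to $u_2$ near $y_1$. Therefore, in $C^2(\overline{B_{1/4}})$,
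\begin{equation}\label{tail}
\frac{w_1(y_2+d\xi)}{w_1(y_2)}\to|\xi+\theta|^{-\kappa},\qquad\frac{w_2(y_1+d\xi)}{w_2(y_1)}\to|\xi-\theta|^{-\kappa}.
\end{equation}

\textbf{Step 3.} We prove \eqref{A} and \eqref{N}.

Fix $\sigma\in(a,1)$, and let $D_k$ be the disc with center $y_k$ and radius $e^{-\sigma p/4}=o(d)$. By \eqref{laplace},
\[
\int_{B\setminus(D_1\cup D_2)}w_1w_2\le e^{-cp}J.
\]
Let $\eta_k$ be a cutoff supported in $B_{d/4}(y_k)$, equal to $1$ on $B_{d/8}(y_k)$, with $|\nabla\eta_k|\le C/d$. Then
\begin{align*}
A_1&=\int_B(1-\eta_1)w_2\nabla w_1-w_1\nabla(\eta_1w_2),\\
\int_B\partial_iw_1\partial_jw_2&=\int_B(1-\eta_1-\eta_2)\partial_iw_1\partial_jw_2-w_2\partial_j(\eta_2\partial_iw_1)-w_1\partial_i(\eta_1\partial_jw_2).
\end{align*}
By \eqref{logw} and \eqref{tail}, the integrands on the right are bounded by $Cpd^{-1}w_1w_2$ and $Cp^2d^{-2}w_1w_2$. So only $D_1\cup D_2$ contributes to the leading order. There, by \eqref{tail}, they equal
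\[
-\frac{w_1w_2}d(\kappa\theta+o(1))\quad\text{and}\quad-\frac{\kappa w_1w_2}{d^2}\big((\kappa+2)\theta_i\theta_j-\delta_{ij}+o(1)\big).\qedhere
\]
\end{proof}

\subsection{The locked case}
The metric $e^U|dz|^2$ is that of a round sphere of area $8\pi$. So the equation $-\Delta\phi=\Lambda e^U\phi$ in $\R^2$ has nonzero bounded solutions exactly for $\Lambda=j(j+1)/2$, $j=0,1,\dots$, with multiplicity $2j+1$. For the weight $e^{U_b}$, these eigenvalues are multiplied by $1+b$.

\begin{proposition}\label{sync}
If $\s_1=\s_2$ and all points of $\s$ are locked, then $(u_1,u_2)$ is synchronized for large $p$.
\end{proposition}

\begin{proof}
Let $t=\alpha_1/\alpha_2$. Suppose that $u_1\not\equiv tu_2$ along a subsequence, and put $\phi=(u_1-tu_2)/\|u_1-tu_2\|_\infty$. The function $f_1-tf_2$ vanishes at $(tu_2,u_2)$. By the mean value theorem, $-\Delta\phi=K\phi$ with
\[
K=p\mu_1\xi^{p-1}+\beta(q-1)\xi^{q-2}u_2^q-t\beta q\,\xi^{q-1}u_2^{q-1},
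\]
where $\xi$ lies between $u_1$ and $tu_2$. Since $\mu_1t^{p-1}\to\mu_2$, we have $|K|\le Cp(u_1^{p-1}+u_2^{p-1})$. In particular $K$ is negligible away from $\s$.

Fix $x_0\in\s$, and put $\tilde K(z)=\e_1^2K(y_1+\e_1z)$ and $\tilde\phi(z)=\phi(y_1+\e_1z)$. By \eqref{sharp} and the definition of a locked point,
\[
|\tilde K|\le C\jb z^{-4},\qquad\tilde K\to e^{U_b}+\frac b2e^{U_b}-\frac b2e^{U_b}=e^{U_b}.
\]
So $\tilde\phi$ converges locally uniformly to a bounded solution of $-\Delta\phi_0=e^{U_b}\phi_0$. Since $0<1<1+b$, the number $1$ is not an eigenvalue, and $\phi_0=0$. Hence $\sup_z\jb z^3|\tilde K\tilde\phi|\to0$.

Put $I(x_0)=\int_BK\phi$, which tends to $0$. From
\[
\Big|\log\frac{|z-\zeta|}{\jb z}\Big|\le\log\jb\zeta+\log\Big(1+\frac1{|z-\zeta|}\Big)
\]
and Green's formula we obtain, uniformly in $x\in\Omega$,
\[
\phi(x)=\sum_{x_0\in\s}\frac{I(x_0)}{2\pi}\log\frac1{\e+|x-y_1(x_0)|}+o(1).
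\]
Evaluating at $x=y_1(x_0)$, where $\phi\to0$, we get $pI(x_0)\to0$ for each $x_0$. Then $\|\phi\|_\infty\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Assertion (1) is Proposition~\ref{notower}, and (2) follows from Lemmas~\ref{profiles} and \ref{interaction}.

Let $x_0$ be split. If $X_1(x_0)\ne0$, then \eqref{poh} and Lemma~\ref{interaction} show that $a>0$ and $4\beta\kappa(J/d)(\theta+o(1))\to\gamma^2X_1(x_0)$. This determines $\theta$ and gives $a=e^{-a/2}$.

Now let $\s=\{x_0\}$. Subtract the two relations \eqref{balance} and divide by $d$. Since $a<1$, we have $\e\sqrt p=o(d)$, and so
\[
\gamma^2D^2R(x_0)\theta=(8\beta+o(1))\frac{A_1}d+o(1).
\]
If $a=0$, then $D^2R(x_0)\theta=0$. If $a>0$, then \eqref{A} shows that $D^2R(x_0)\theta=\lambda\theta$, where
\begin{equation}\label{lambda}
\gamma^2\lambda=-8\beta\kappa\lim_{p\to\infty}\frac J{d^2}\le0.
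\end{equation}
Since this limit is finite and $J^{2/p}\to a$, we get $a\le e^{-a}$, with equality when $\lambda<0$. This proves (3).

The first half of (4) is Proposition~\ref{sync}. Conversely, suppose that the solutions are synchronized along a subsequence. Then $\s_1=\s_2$, since $\alpha_1/\alpha_2\to1$. Moreover $u_1(y_2)=M_1$ at each point of $\s$. At a split point we would have $u_1(y_2)/M_1\to a<1$, so all points are locked.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{sec5}

Let $\Omega$ be convex. Then $R$ is strictly convex, it has a unique critical point $P$, and $D^2R(P)$ is positive definite \cite{CF}. For $y\in\Omega$, the function
\[
\Gamma(x,y)=(x-P)\cdot\nabla_xG(x,y)+(y-P)\cdot\nabla_yG(x,y)
\]
is harmonic in $x$ throughout $\Omega$, because the logarithm contributes only the constant $-\frac1{2\pi}$. It is negative on $\partial\Omega$ by Hopf's lemma. Hence $\Gamma<0$, as in \cite{GT}.

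Take any sequence of solutions with $p\to\infty$. By Theorem~\ref{th1}, Theorems~\ref{thA} and \ref{th2} apply. From $X_1+X_2=0$ we get
\[
0=\sum_{k=1}^2\Big(\sum_{x\in\s_k}(x-P)\cdot\nabla R(x)-\sum_{x,y\in\s_k,\ x\ne y}\Gamma(x,y)\Big).
\]
Since $(x-P)\cdot\nabla R(x)>0$ for $x\ne P$, this forces $\s_1=\s_2=\{P\}$. By Theorem~\ref{th2}(3), $P$ is not split. By Theorem~\ref{th2}(4), a subsequence consists of synchronized solutions.

As the sequence was arbitrary, all solutions are synchronized for large $p$. Existence and uniqueness now follow from Lemma~\ref{alg}, because \eqref{LE} has exactly one solution in $\Omega$ for large $p$ \cite{DGIP}. Nondegeneracy is proved in Lemma~\ref{syncindex} below.\qed

\section{Proof of Theorem~\ref{th4}}\label{sec6}

We denote by $\iota(x)$ the Morse index of a nondegenerate critical point $x$ of $R$. Since $\Delta R>0$ \cite[Lemma 2.1]{DGIP}, we have $\iota(x)\in\{0,1\}$. We use the following results on \eqref{LE}.

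\begin{Theorem}[{\cite{EMP}, \cite[Theorem 1.2]{GILY}, \cite[Theorem 1.1]{DGIP}}]\label{thB}
Let $x$ be a nondegenerate critical point of $R$. For large $p$, \eqref{LE} has solutions $u^x$ which concentrate at $x$ and satisfy $p\int|\nabla u^x|^2\to8\pi e$. Any two such families coincide for large $p$. For large $p$, the solution $u^x$ is nondegenerate and has Morse index $1+\iota(x)$.
\end{Theorem}

Let $\mathcal H=H_0^1(\Omega)^2$, with the Dirichlet norm $\|\cdot\|$. At a solution of \eqref{sys}, define the form $Q$ and the self-adjoint operator $\LL$ by
\[
Q(\phi,\psi)=(\LL\phi,\psi)_{\mathcal H}=(\phi,\psi)_{\mathcal H}-\sum_{i,j=1}^2\int_\Omega F_{ij}\phi_i\psi_j.
\]
The solution is \emph{nondegenerate} if $\LL$ is invertible, and its \emph{Morse index} is the number of negative eigenvalues of $\LL$.

In the next three statements we consider a sequence of solutions as in Theorem~\ref{th2} with $\s_k=\{x_k\}$, where $x_1,x_2$ are nondegenerate critical points of $R$, possibly equal. Put $W_k=p\mu_ku_k^{p-1}$. By \eqref{sharp}, and since $W_k$ is negligible away from $x_k$,
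\begin{equation}\label{W}
\e_k^2W_k(y_k+\e_kz)\le Ce^{U(z)}\quad\text{whenever }y_k+\e_kz\in\Omega.
\end{equation}
Let $\Lambda_1^k\le\Lambda_2^k\le\cdots$ be the eigenvalues of $-\Delta\phi=\Lambda W_k\phi$ in $H_0^1(\Omega)$.

\begin{lemma}\label{spectrum}
We have $1/p\le\Lambda_1^k\le C/p$. If $x_k$ is locked, then $\liminf\Lambda_2^k\ge1+b$. Otherwise $\liminf\Lambda_5^k\ge3$.
\end{lemma}

\begin{proof}
The lower bound on $\Lambda_1^k$ holds because $-\Delta u_k\ge p^{-1}W_ku_k$ and $u_k>0$. The upper bound follows by testing with $u_k$.

Let $V\in\{U,U_b\}$ be the limit of $v_k$, and suppose that $\Lambda_j^k$ is bounded. Take the first $j$ eigenfunctions, orthonormal in $L^2(W_k)$, extend them by zero and rescale them. By stereographic projection they become bounded sequences in $H^1(S^2)$, so they converge strongly in $L^2(e^U)$ along a subsequence. By \eqref{W}, the limits are orthonormal in $L^2(e^V)$. By the min-max principle, $\liminf\Lambda_j^k$ is at least the $j$-th eigenvalue for the weight $e^V$.
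\end{proof}

\begin{lemma}\label{syncindex}
For large $p$, the synchronized solution $(\alpha_1u^x,\alpha_2u^x)$ is nondegenerate and has Morse index $2+\iota(x)$.
\end{lemma}

\begin{proof}
At this solution $D^2F=(u^x)^{p-1}D^2F(\alpha_1,\alpha_2)$. By homogeneity, $(\alpha_1,\alpha_2)$ is an eigenvector of the constant matrix $D^2F(\alpha_1,\alpha_2)$, with eigenvalue $p$. By Lemma~\ref{alg}, the other eigenvalue is
\[
p-\beta q(\alpha_1\alpha_2)^{q-1}\Big(\frac{\alpha_1}{\alpha_2}+\frac{\alpha_2}{\alpha_1}\Big)=\frac{1+o(1)}{1+b}\,p.
\]
So the linearized system decouples into $-\Delta-p(u^x)^{p-1}$ and $-\Delta-(1+o(1))W_1$. The first operator is covered by Theorem~\ref{thB}. The second is nondegenerate with index one by Lemma~\ref{spectrum}.
\end{proof}

\begin{proposition}\label{index}
Suppose that $x_1\ne x_2$, or that $x_1=x_2$ is split. For large $p$, the solution is nondegenerate and has Morse index $2+\iota(x_1)+\iota(x_2)$.
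\end{proposition}

\begin{proof}
In the split case, Theorem~\ref{th2}(3) gives $\lambda<0$, $a=a_0$ and $\iota(x_1)=1$.

\textbf{Step 1.} We reduce the problem to a $6\times6$ matrix.

Put $\omega=p(u_1u_2)^{q-2}$, so that $|F_{kk}-W_k|+|F_{12}|\le C\omega$. If $x_1\ne x_2$, then $\omega$ is negligible. In the split case, $\omega$ is negligible outside $B$, and $\omega\le\min\{C^p,Cp^4w_1w_2\}$ in $B$. Hence $\|\omega\|_{1+1/p}\le(a_0+o(1))^{p/2}$. Since $a_0<e^{-1/2}$, in both cases $\|\omega\|_{1+1/p}\le\e e^{-cp}$. By H\"older's inequality and (K3),
\begin{equation}\label{omega}
\int_\Omega\omega|\phi|^j\le\e e^{-cp}\|\phi\|^j,\qquad j=0,1,2,\quad\phi\in\mathcal H.
\end{equation}
So $\LL$ differs by $o(1)$ in norm from the decoupled operator, whose eigenvalues are $1-1/\Lambda_j^k$. By Lemma~\ref{spectrum}, $\LL$ has at least two eigenvalues below $-1/2$ and at most eight below $1/2$. Thus the spectral projection $\Pi$ of $\LL$ for $(-1/2,1/2)$ has rank at most six. Moreover,
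\[
Q(\Pi\phi,\Pi\psi)=Q(\phi,\psi)+O(\|\LL\phi\|\,\|\LL\psi\|).
\]
We shall find six vectors $\phi$ with $\|\LL\phi\|\to0$ on which the matrix of $Q$ converges to an invertible matrix $\mathbb M$. Their projections are then linearly independent, so $\Pi$ has rank six. It follows that $\LL$ is invertible, and that its index is $2$ plus the number of negative eigenvalues of $\mathbb M$.

\textbf{Step 2.} The translations.

For $j=1,2$, let $\varphi_{k,j}$ be the harmonic function equal to $p\partial_ju_k$ on $\partial\Omega$. Put $Z_{k,j}=p\partial_ju_k-\varphi_{k,j}$, regarded as an element of $\mathcal H$ whose $l$-th component is zero. By Green's formula and \eqref{sharp},
\[
p\partial_ju_k=M_km_k\,\partial_{x_j}G(\cdot,y_k)+O(\e\sqrt p)\quad\text{on }\partial\Omega.
\]
For $x\in\partial\Omega$ we have $\partial_{x_j}G=(\partial_{x_j}+\partial_{y_j})G=-(\partial_{x_j}+\partial_{y_j})H$. By the maximum principle,
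\[
\varphi_{k,j}=-M_km_k\,(\partial_{x_j}+\partial_{y_j})H(\cdot,y_k)+O(\e\sqrt p)\quad\text{in }\Omega.
\]
Now $A_k$ is negligible if $x_1\ne x_2$, and is $O(d)$ in the split case by \eqref{A} and \eqref{lambda}. So \eqref{balance} gives $|\nabla R(y_k)|\le e^{-cp}$. Therefore $|\varphi_{k,j}(x)|\le e^{-cp}+C|x-y_k|$, and
\begin{equation}\label{harm}
\int_\Omega W_k\varphi_{k,j}^2\le e^{-cp},\qquad\partial_i\varphi_{k,j}(y_k)\to-\frac\gamma2\,\partial_{ij}R(x_k).
\end{equation}
Differentiating the $k$-th equation of \eqref{sys}, we find
\[
Q(Z_{k,j},\phi)=\int_\Omega\big(F_{kk}\varphi_{k,j}+pF_{12}\partial_ju_l\big)\phi_k-F_{12}Z_{k,j}\phi_l.
\]
By Lemma~\ref{pointwise}, $p|\nabla u_k|\le C/\e$. So \eqref{omega}, \eqref{harm} and $\Lambda_1^k\ge1/p$ give $\|\LL Z_{k,j}\|\le e^{-cp}$.

We use the same bounds, together with the identities
\[
F_{kk}\partial_iu_k=\partial_if_k-F_{12}\partial_iu_l,\qquad p^2F_{12}\partial_iu_1\partial_ju_2=\frac{p\beta}q\,\partial_iw_1\partial_jw_2,
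\]
to obtain
\begin{align*}
Q(Z_{k,j},Z_{k,i})&=-\int_\Omega pf_k\,\partial_i\varphi_{k,j}+\frac{p\beta}q\int_\Omega\partial_iw_k\partial_jw_l+o(1),\\
Q(Z_{1,i},Z_{2,j})&=-\frac{p\beta}q\int_\Omega\partial_iw_1\partial_jw_2+o(1).
\end{align*}
By \eqref{harm}, \eqref{N} and \eqref{lambda}, the matrix of $Q$ on these four vectors tends to
\[
\mathbb M_0=\frac{\gamma^2}2\begin{pmatrix}D^2R(x_1)+\mathbb K&-\mathbb K\\-\mathbb K&D^2R(x_2)+\mathbb K\end{pmatrix}.
\]
Here $\mathbb K=0$ if $x_1\ne x_2$, and $\mathbb K=\frac\lambda2\big((\kappa+2)\theta\otimes\theta-I\big)$ in the split case.

In the split case, let $\lambda'>0$ be the other eigenvalue of $D^2R(x_1)$. On vectors $(\xi,\xi)$, the matrix $2\gamma^{-2}\mathbb M_0$ has the eigenvalues $\lambda$ and $\lambda'$. On vectors $(\xi,-\xi)$, it has the eigenvalues $(\kappa+2)\lambda<0$ and $\lambda'-\lambda>0$. So in both cases $\mathbb M_0$ is invertible and has $\iota(x_1)+\iota(x_2)$ negative eigenvalues.

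\textbf{Step 3.} The dilations.

Fix $k$ and put
\[
\zeta=\frac p{M_k}\Big((x-y_k)\cdot\nabla u_k+\frac2{p-1}u_k\Big).
\]
This function is bounded by Lemma~\ref{pointwise}. A direct computation gives
\[
(-\Delta-W_k)\zeta=O(\omega/\e),\qquad(-\Delta-W_k)u_k=-\frac{p-1}pW_ku_k+O(\omega).
\]
Let $\varphi_0$ be the harmonic function equal to $\zeta$ on $\partial\Omega$. By the maximum principle, $\varphi_0\to-4-8\pi(x-x_k)\cdot\nabla_xH(x,x_k)$ uniformly. Define the number $\tau$ by
\[
\int_\Omega W_kg=0,\qquad g:=\varphi_0-\tau\frac{u_k}{M_k}.
\]
Then $\tau\to-4$. Put $Y_k=\zeta-\varphi_0+\frac p{p-1}\tau\frac{u_k}{M_k}$, regarded as an element of $\mathcal H$ whose $l$-th component is zero. It is bounded in $L^\infty$, it converges in the variable $z$ to $z\cdot\nabla U+2$, and
\[
(-\Delta-W_k)Y_k=W_kg+O(\omega/\e).
\]
In $B_r(x_k)$ we have
\[
pg=p(\varphi_0(y_k)-\tau)-\tau v_k+O(p\e|z|),\qquad p\e|z|\le C\log\jb z.
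\]
Since $\int W_kg=0$, the constant $p(\varphi_0(y_k)-\tau)$ converges to some $c_0$, by \eqref{W} and dominated convergence. Thus $pg\to4U+c_0$ and $p|g|\le C(1+\log\jb z)$. In particular $\int W_kg^2\le Cp^{-2}$.

Using $\int W_kg=0$, \eqref{W} and the Poincar\'e inequality on the sphere, we get $|\int W_kg\phi_k|\le Cp^{-1}\|\phi\|$. With \eqref{omega}, this gives $\|\LL Y_k\|\le C/p$. Furthermore,
\[
p\,Q(Y_k,Y_k)\to\int_{\R^2}(4U+c_0)\operatorname{div}(ze^U)=-4\int_{\R^2}z\cdot\nabla e^U=64\pi.
\]
Hence $\|Y_k\|^2=Q(Y_k,Y_k)+\int F_{kk}Y_k^2\le C$. By Step 2 and \eqref{omega}, $Q(Z_{i,j},Y_k)$ and $Q(Y_1,Y_2)$ are $O(e^{-cp})$.

So the six vectors $Z_{k,j}$ and $\sqrt p\,Y_k$ have the properties required in Step 1, with $\mathbb M=\operatorname{diag}(\mathbb M_0,64\pi,64\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $\mathcal C$ be the set of critical points of $R$. Choose $\delta>0$ so small that the closed $L^1$ balls of radius $\delta$ about $0$ and about the functions $\gamma G(\cdot,x)$, $x\in\mathcal C$, are pairwise disjoint. For $x_1,x_2\in\mathcal C$ put
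\[
\mathcal O(x_1,x_2)=\big\{u\in\mathcal H:\ p\|\nabla u_k\|_2^2<12\pi e,\ \ \|pu_k-\gamma G(\cdot,x_k)\|_1<\delta,\ \ k=1,2\big\}.
\]
For $t\in[0,1]$ let
\[
\Psi_t(u)_k=u_k-(-\Delta)^{-1}\big(\mu_k(u_k^+)^p+t\beta(u_k^+)^{q-1}(u_l^+)^q\big).
\]
For large $p$ this is a $C^1$ compact perturbation of the identity of $\mathcal H$. Its zeros in $\overline{\mathcal O(x_1,x_2)}$ have two nonzero components, so they solve \eqref{sys} with $t\beta$ in place of $\beta$.

Apply Proposition~\ref{compact} to any sequence of such zeros with $p\to\infty$ and $t=t_p$. Each $\s_k$ is a single point, which is critical for $R$ because $X_1+X_2=0$. By the choice of $\delta$, $\s_k=\{x_k\}$. Moreover $p\|\nabla u_k\|_2^2\to8\pi e$ and $pu_k\to\gamma G(\cdot,x_k)$ in $L^1$. Hence, for large $p$, no $\Psi_t$ vanishes on $\partial\mathcal O(x_1,x_2)$. The same argument shows that, for large $p$, the solutions of \eqref{sys} with $E_p\le E_*$ are exactly the zeros of $\Psi_1$ in these $n^2$ disjoint sets.

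By Theorem~\ref{thB}, the only zero of $\Psi_0$ in $\mathcal O(x_1,x_2)$ has the components $\mu_k^{-1/(p-1)}u^{x_k}$. It is nondegenerate and has Morse index $2+\iota(x_1)+\iota(x_2)$. By the homotopy invariance of the Leray--Schauder degree,
\begin{equation}\label{degree}
\deg\big(\Psi_1,\mathcal O(x_1,x_2),0\big)=(-1)^{\iota(x_1)+\iota(x_2)}.
\end{equation}
A nondegenerate zero of Morse index $m$ contributes $(-1)^m$ to this degree.

Let $x_1\ne x_2$. By Proposition~\ref{index}, for large $p$ every zero is nondegenerate and contributes the right side of \eqref{degree}. So there is exactly one zero.

Let $x_1=x_2=x_0$, so that the degree is $1$. By Lemma~\ref{alg} and Theorem~\ref{thB}, exactly one zero is synchronized. By Lemma~\ref{syncindex}, it contributes $(-1)^{\iota(x_0)}$. By Theorem~\ref{th2}(4), $x_0$ is split along a subsequence of any sequence of other zeros. If $\iota(x_0)=0$, this is excluded by Theorem~\ref{th2}(3), so there are no other zeros for large $p$. If $\iota(x_0)=1$, every other zero is nondegenerate with Morse index $4$ by Proposition~\ref{index}. Their number $N$ satisfies $-1+N=1$, so $N=2$.

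The total is $n(n-1)+n+2s=n^2+2s$.
\end{proof}

\end{document}
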